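\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\dv}{div}

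\begin{document}

\title{\bf Global Uniqueness for Inverse Stochastic Hyperbolic Problems with Unknown Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove global uniqueness for inverse coefficient problems for hyperbolic equations with multiplicative noise. The unknown coefficients may depend on time, space and chance, and the initial data are unknown too. For one Brownian motion and a noise coefficient whose gradient is nonzero almost everywhere, the terminal displacement alone determines the solution. It thereby determines the noise coefficient and an arbitrary bounded adapted potential wherever the solution is nonzero. For a known noise that separates points, the flux through any open piece of the boundary determines the principal coefficients and, up to gauge, all lower order coefficients, wherever the solution is nonzero in the past cone of that piece. No convexity, nontrapping, smallness or analyticity is assumed. Both results fail without noise.
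\end{abstract}

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H15; Secondary 35R30, 35L20.

\bigskip
\noindent{\bf Key Words}. Global uniqueness, inverse coefficient problem, stochastic hyperbolic equation, random coefficients, passive measurement.

\section{Introduction}

Let $G\subset\R^n$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$, and let $\Gamma_0$ be a nonempty open subset of $\Gamma$. For $T>0$ we write $Q=(0,T)\times G$, $\Sigma=(0,T)\times\Gamma$ and $\Sigma_0=(0,T)\times\Gamma_0$. The energy space is $H=H_0^1(G)\times L^2(G)$, and $\|\cdot\|$ is the norm of $L^2(G)$. Let $B$ be an $N$-dimensional standard Brownian motion on a complete filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},\mathbb P)$. We study the equation
\begin{equation}\label{eq}
\begin{cases}
dz_t-\dv(b\nabla z)\,dt=(b_1z_t+b_2\cdot\nabla z+b_3z+f)\,dt+z\,\si\cdot dB(t)&\text{in }Q,\\
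z=0&\text{on }\Sigma,\\
z(0)=z_0,\quad z_t(0)=z_1&\text{in }G.
\end{cases}
\end{equation}
Here $b=(b^{ij})$ is a positive definite matrix, $\si=(\si_1,\dots,\si_N)$, and all coefficients are real adapted functions of $(t,x,\omega)$. The observer neither chooses nor knows $(z_0,z_1)$. Our question is the following: {\it Does the flux $\pa_\nu z|_{\Sigma_0}$, or the terminal displacement $z(T)$, determine the coefficients of \eqref{eq}?}

Without noise the answer is negative. A smooth solution can be altered inside any small ball of $Q$ on which it has no zero, and the change can be absorbed in $b_3(t,x)$. The deterministic theory therefore needs either fewer unknowns or more data. The Bukhgeim--Klibanov method \cite{BK} recovers a time independent coefficient from one measurement if the initial state is known and nondegenerate. For unknown initial states there are results in one dimension and under structural assumptions, see for instance \cite{Fe,KL}. With infinitely many measurements, the boundary control method determines a time independent metric \cite{BeK}. For coefficients that depend on time, results are known under time analyticity \cite{Es}, under curvature bounds in a fixed conformal class \cite{AFO}, or when one of the two metrics is close to the Minkowski metric \cite{ORS}.

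For stochastic hyperbolic equations, L\"u and Zhang \cite{LZ} took $N=1$, $f=0$ and known coefficients, and added a term $g\,dB$. They proved, under a convexity condition, that $\pa_\nu z|_{\Sigma_0}$ and $z(T)$ together determine $z_0$, $z_1$ and an arbitrary adapted $g$. They showed by a deterministic example that a drift source $f$ cannot be determined in general \cite[Remark 2.3]{LZ}, and they left uniqueness and stability for coefficients as an open problem \cite[Remark 2.5]{LZ}. Most later work concerns states and sources, see \cite{Lu,Yu,WL} and the account in \cite{LW}. For a stochastic heat equation, the recovery of a deterministic noise coefficient $q(t)$ is studied in \cite{FLW}. A time independent metric is recovered in \cite{HLO} from waves produced by an additive white noise source. Liao and L\"u \cite{LL} recently found that a noise term $z_t\,dB$ restores unique continuation across characteristic surfaces. We know of no earlier uniqueness theorem for a potential or a metric which is a general adapted random field.

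We prove two such theorems. Theorem \ref{th1} treats one Brownian motion, as in \cite{LZ}, with $b_3$, $f$, $\si$, $z_0$ and $z_1$ unknown. Theorem \ref{th2} treats a known noise which separates points, with $b$, $b_1$, $b_2$, $b_3$, $z_0$ and $z_1$ unknown and $\Gamma_0$ arbitrary.

The randomness of the unknowns is the main difficulty. One cannot differentiate \eqref{eq} in time, and neither expectations nor Wiener chaos coefficients satisfy closed equations. Moreover, the coefficients of a competing equation may react to the past of the noise so as to hide the difference between the two solutions. If finite moments are all that is required of the source, the competitor does succeed (Remark \ref{rm-moments}). So a proof has to use almost sure bounds, which mean square estimates do not see.

We use no Carleman estimate. Given the past, $B$ stays close to any prescribed path with positive probability. An almost sure equality of measurements therefore leads to a deterministic game, in which we choose the path of the noise, and the coefficients must answer within a compact set. Large and fast pieces of path produce Gaussian, exponential and oscillating multiples of the solution before the coefficients can react. These are the waves that an active experiment would have had to supply.

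Several ideas come from elsewhere. The passage from noise to controls is that of the support theorem \cite{SV}. Maximal viable sets belong to viability theory and differential games \cite{Au}. Impulsive controls for bilinear wave equations were used in \cite{Po,BPP}. We also use classical geometric optics and Bony's invariance argument \cite{Bo}.

Section 2 states the results and gives examples concerning their hypotheses. Section 3 contains the reduction to the deterministic game. The two theorems are proved in Sections 4 and 5.

\section{Statement of the main results}

We compare two equations of the form \eqref{eq}, driven by the same $B$. Everything that belongs to the second one carries a tilde. Both are always assumed to satisfy the following condition.

\begin{condition}\label{c1}
\ 

1) The adapted fields $b,b_1,b_2,\si$ belong to $C^\infty(\overline Q)$, and for each $k$ their $C^k(\overline Q)$ norms are bounded by a deterministic constant. The matrix $b$ is symmetric and $b\ge s_0I$, where $s_0>0$ is a constant.

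2) The fields $b_3$ and $f$ are progressively measurable, and $\|b_3\|_{L^\infty(Q)}+\|f\|_{L^2(Q)}$ is bounded by a deterministic constant.

3) $(z_0,z_1)\in L^2(\Omega,\cF_0,\mathbb P;H)$.
\end{condition}

Then \eqref{eq} has a unique solution with $(z,z_t)\in C([0,T];H)$ a.s., and its normal derivative is well defined (see Section 3). We put
$$
Pu=u_{tt}-\dv(b\nabla u)-b_1u_t-b_2\cdot\nabla u .
$$
The next condition is needed only in the second alternative of our first theorem.

\begin{condition}\label{c2}
The time $\tau\in(0,T)$ is such that all finite energy solutions of $Pp=0$, $p|_\Sigma=0$, satisfy
$$
\|(p,p_t)(\tau)\|_H\le C\big(\|\pa_\nu p\|_{L^2((\tau,T)\times\Gamma_0)}+\|p\|_{L^2((\tau,T)\times G)}\big).
$$
\end{condition}

This is the usual deterministic observability inequality with a compact remainder. Sufficient conditions are the geometric control condition of \cite{BLR} and, for large $T-\tau$, convexity conditions of the type used in \cite{LZ,Lu}.

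\begin{theorem}\label{th1}
Let $N=1$. Assume that $(b,b_1,b_2)=(\tilde b,\tilde b_1,\tilde b_2)$ is deterministic, that $b$ does not depend on $t$, and that a.s.
$$
\nabla\si\ne0\quad\text{and}\quad\nabla\tilde\si\neq0\qquad\text{a.e. in }Q.
$$
Suppose that one of the following holds:

1) $z(T)=\tilde z(T)$ a.s., and $\tau=T$;

2) $\pa_\nu z=\pa_\nu\tilde z$ on $\Sigma_0$ a.s., and $\tau$ satisfies Condition \ref{c2}.

\noindent Then a.s. $(z_0,z_1)=(\tilde z_0,\tilde z_1)$, and
\begin{equation}\label{concl1}
z=\tilde z,\qquad(\si-\tilde\si)z=0,\qquad(b_3-\tilde b_3)z+f-\tilde f=0\qquad\text{a.e. in }(0,\tau)\times G.
\end{equation}
\end{theorem}

Conversely, equal initial data and the last two identities in \eqref{concl1} imply $z=\tilde z$ up to time $\tau$, so no more can be concluded. If $f$ is known, then $b_3$ is determined wherever $z\ne0$, that is, wherever it enters the equation. If $b_3$ is known, then $f$ is determined. Thus a spatially varying noise removes the obstruction of \cite[Remark 2.3]{LZ} for bounded sources. In case 1), $T>0$ is arbitrary and there is no geometric assumption.

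To determine the whole operator we need a richer noise.

\begin{condition}\label{c3}
We have $N\ge n$, and there is a constant $\mu>0$ such that $\si$ and $\hat\si=(\si_1,\dots,\si_n)$ satisfy a.s.
$$
|\si(t,x)|\ge\mu,\qquad|\hat\si(t,x)-\hat\si(t,x')|\ge\mu|x-x'|,\qquad t\in[0,T],\quad x,x'\in\overline G.
$$
\end{condition}

An example is $N=n$ and $\si=x-x_*$ with $x_*\notin\overline G$. The condition does not involve the unknown coefficients.

The problem has a gauge invariance. Define
\begin{equation}\label{AV}
\begin{gathered}
A_0=-\tfrac12b_1,\qquad A=\tfrac12b^{-1}b_2,\qquad\bA=A_0\,dt+A\cdot dx,\\
V=b_3+\pa_tA_0+A_0^2-\dv(bA)-bA\cdot A .
\end{gathered}
\end{equation}
With $D_0=\pa_t+A_0$ and $D=\nabla+A$ we have $P-b_3=D_0^2-D\cdot bD-V$. Let $\kappa>0$ be smooth and equal to $1$ on $\Sigma_0$. Replacing $z$ by $\kappa z$ changes $\bA$ to $\bA-d\log\kappa$ and preserves $b$, $V$, $\si$ and the flux. So the quantities to be recovered are $b$, $d\bA$ and $V$, where $d$ is the exterior derivative in $(t,x)$.

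Let $G^*=\R^n\setminus(\Gamma\setminus\Gamma_0)$. For $x\in G^*$, let $\delta(x)$ be the infimum of the lengths of the polygonal lines in $G^*$ that join $x$ to $\R^n\setminus\overline G$. For $x\in G$ this is the distance from $x$ to $\Gamma_0$ within $G$. The past cone of $\Sigma_0$ for the speed $\sqrt{s_0}$ is
$$
\cR=\{(t,x)\in Q:\ \delta(x)<\sqrt{s_0}\,(T-t)\}.
$$

\begin{theorem}\label{th2}
Let $f=\tilde f=0$, and let $\si=\tilde\si$ satisfy Condition \ref{c3}. Suppose that $\pa_\nu z=\pa_\nu\tilde z$ on $\Sigma_0$ a.s. Then a.s. $z$ and $\tilde z$ have the same zeros in $\cR$, up to a null set, and
\begin{equation}\label{concl2}
b=\tilde b,\qquad d\bA=d\tilde\bA,\qquad V=\tilde V
\end{equation}
a.e. in $\cR\cap\{z\ne0\}$. If in addition $b_1=\tilde b_1$ and $b_2=\tilde b_2$, then a.s. $z=\tilde z$ in $\cR$, $b_3=\tilde b_3$ a.e. in $\cR\cap\{z\ne0\}$, and $(z_0,z_1)=(\tilde z_0,\tilde z_1)$ on $\{\delta<\sqrt{s_0}\,T\}$.
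\end{theorem}

For deterministic media no reference to the zeros of $z$ is needed.

\begin{corollary}\label{cor}
In Theorem \ref{th2}, suppose that the coefficients and initial data are deterministic and that $b_3,\tilde b_3$ are continuous. Then \eqref{concl2} holds at every $(t,x)\in\cR$ such that the distance within $G$ from $x$ to $G\cap\operatorname{supp}(z_0,z_1)$ is less than $\sqrt{s_0}\,t$.
\end{corollary}

The following remarks discuss the hypotheses. In the examples, $b=I$ and the drift coefficients vanish unless stated otherwise.

\begin{remark}\label{rm-moments}
The bound on $f$ cannot be replaced by finiteness of all moments. Let $N=1$ and let $\si$ be smooth and deterministic. For each $x$ solve the ordinary stochastic equation $dY_t=\si Y\,dB$, $Y(0)=1$, $Y_t(0)=0$. For $0\neq\chi\in C_c^\infty(Q)$, the function $z=\chi Y$ solves \eqref{eq} with $f=\chi_{tt}Y+2\chi_tY_t-\Delta z$, and $\|f\|_{L^2(Q)}$ has moments of all orders. The initial data and both measurements vanish, but $z\ne0$.
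\end{remark}

\begin{remark}
Case 2) of Theorem \ref{th1} fails for constant $\si$. Let $\phi>0$ be the first Dirichlet eigenfunction, $-\Delta\phi=\mu_1\phi$, and let $\tilde\phi\neq\phi$ be smooth, positive in $G$ and equal to $\phi$ near $\Gamma$. Let $a\neq0$ solve $da_t=-\mu_1a\,dt+\si a\,dB$. Then $z=a\phi$ and $\tilde z=a\tilde\phi$ have the same flux, and they correspond to $b_3=0$ and $\tilde b_3=-(\Delta\tilde\phi+\mu_1\tilde\phi)/\tilde\phi$.
\end{remark}

\begin{remark}
In Theorem \ref{th2} it is not enough that $\si$ supplies $n-1$ independent coordinates. Let $n\ge2$, and let $G$ and the initial data be invariant under rotations of the $(x_1,x_2)$-plane, with $\overline G$ disjoint from the axis. Take $\si=((x_1^2+x_2^2)^{1/2},x_3,\dots,x_n)$. Then $z$ is rotation invariant. Hence it also solves the equation with $\tilde b=I+h\,\Theta\otimes\Theta$, where $\Theta=(-x_2,x_1,0,\dots,0)$ and $0\le h\in C_c^\infty(Q)$. As to the region, if $b=s_0I$, then a change of $b_3$ outside $\overline\cR$ does not affect the flux, by finite speed of propagation.
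\end{remark}

\begin{remark}
As in \cite{LZ}, a measurement is a random variable. We do not claim that one sample path suffices, and we prove no stability estimate. We ask more regularity of $\Gamma,b,b_1,b_2,\si$ than \cite{LZ}, and $b_3$ is bounded in $x$ where \cite{LZ} allows $L^n(G)$. An arbitrary adapted term $g\,dB$ is left out of \eqref{eq} because it could not be told apart from $z\,\si\cdot dB$.
\end{remark}

\section{Some preliminaries}

Let $\mathbf c(\omega)$ be the list of the coefficients $b,b_1,b_2,\si,b_3,f$ of both equations. We use the $C^\infty(\overline Q)$ topology for the smooth coefficients, the weak-$*$ topology of $L^\infty(Q)$ for the potentials, and the weak topology of $L^2(Q)$ for the sources. By Condition \ref{c1}, $\mathbf c$ takes values in a compact metrizable space. Let $\cC$ be the support of its law. It is compact, and every closed condition satisfied a.s. by $\mathbf c$ holds on all of $\cC$. Constants $C$ are uniform over $c\in\cC$.

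We first solve \eqref{eq} path by path. Fix $c\in\cC$, an initial time $t$, a number $\rho\in\R$ and a path $\beta\in C([0,T];\R^N)$. For smooth $\beta$ consider
\begin{equation}\label{path}
Pu=b_3u+\rho f+u\,\si\cdot\dot\beta,\qquad u|_\Sigma=0 .
\end{equation}
Put $m=(\beta-\beta(t))\cdot\si$, $m^\sharp=(\beta-\beta(t))\cdot\pa_t\si$ and $y=u_t-mu$. Then \eqref{path} reads
\begin{equation}\label{sys}
\begin{gathered}
u_t=y+mu,\qquad y_t=\dv(b\nabla u)+R,\\
R=(b_1-m)(y+mu)+b_2\cdot\nabla u+(b_3-m^\sharp)u+\rho f .
\end{gathered}
\end{equation}
For every continuous $\beta$ this is a bounded perturbation in $H$ of the wave system with matrix $b$, so it is well posed in $H$ (see \cite{LM}). We take \eqref{sys} as the definition of \eqref{path}. For fixed $c$, the solution $(u,u_t)\in C([t,T];H)$ depends continuously on $\beta$. Hence it can be restarted at any intermediate time, since this is so for smooth $\beta$. By It\^o's product rule for $mz$, the solution of \eqref{eq} is a.s. the solution of \eqref{path} with $t=0$, $\rho=1$, $c=\mathbf c(\omega)$ and $\beta=B(\omega)$.

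The normal derivative is defined as a distribution by Green's formula,
\begin{equation}\label{green}
\big\langle(b\nu\cdot\nu)\pa_\nu u,Y\big\rangle=\int_t^T\!\!\int_G(b\nabla u\cdot\nabla Y-yY_t-RY)\,dx\,ds,
\end{equation}
where $Y$ is smooth and vanishes near the times $t$ and $T$. It agrees with the $L^2$ trace used in \cite{LZ}.

\begin{lemma}\label{weak}
Let $(t_k,c_k,\rho_k,\beta_k)\to(t,c,\rho,\beta)$, and let the initial states converge weakly in $H$. Then the corresponding solutions satisfy $(u_k,\pa_tu_k)(s_k)\rightharpoonup(u,u_t)(s)$ in $H$ whenever $t_k\le s_k\to s$, and $\pa_\nu u_k\to\pa_\nu u$ as distributions on $(t,T)\times\Gamma$.
\end{lemma}

\begin{proof}
Extend $(u_k,y_k)$ as a constant to $[0,t_k]$. By Gronwall's inequality these functions are bounded in $H$, and by \eqref{sys} they are equicontinuous in $L^2\times H^{-1}$. A subsequence thus converges uniformly in $L^2\times H^{-1}$. Since $u_k$ converges strongly in $L^2(Q)$, the product $b_{3,k}u_k$ converges weakly to the product of the limits. We can therefore pass to the limit in \eqref{sys} and \eqref{green}. Solutions of \eqref{sys} in $L^\infty(t,T;H)$ are unique, which identifies the limit.
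\end{proof}

Next we record some estimates without noise. Let $(P-b_3)u=F$ and $u|_\Sigma=0$. For $t\le s\le T$,
\begin{align}
\|(u,u_t)(s)\|_H+\|\pa_\nu u\|_{L^2((t,s)\times\Gamma)}&\le C\big(\|(u,u_t)(t)\|_H+\|F\|_{L^1(t,s;L^2)}\big),\label{E1}\\
\|u(s)\|&\le C\big(\|u_t(t)\|_{H^{-1}}+\|F\|_{L^1(t,s;H^{-1})}\big),\label{E2}\\
\|(u,u_t)(s)\|_H&\le C\|F_t\|_{L^1(t,s;H^{-1})}.\label{E3}
\end{align}
In \eqref{E2} we assume $u(t)=0$, and in \eqref{E3} we assume $u(t)=u_t(t)=F(t)=0$. Estimate \eqref{E1} is the energy estimate together with hidden regularity (see \cite{LM} and the multiplier identity in \cite[Section 3]{LZ}). Estimate \eqref{E2} follows by duality from the energy estimate for the adjoint equation. Estimate \eqref{E3} follows from the energy identity after integrating $\langle F,u_t\rangle$ by parts in time.

\begin{lemma}\label{expand}
Let $w\in H_0^1(G)$, and let $S(\e)w=u(t+\e)$, where $(P-b_3)u=0$, $u|_\Sigma=0$ and $(u,u_t)(t)=(0,w)$. As $\e\downarrow0$, uniformly in $c\in\cC$, we have $u_t(t+\e)\to w$ in $L^2$, $\e^{-1}S(\e)w\to w$ in $H_0^1$, and
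$$
\e^{-1}S(\e)w=\big(1+\tfrac\e2b_1(t)\big)w+o(\e)\quad\text{in }L^2 .
$$
\end{lemma}

\begin{proof}
Put $\psi(t+s)=sw+\frac12s^2b_1(t)w$ and $r=u-\psi$. Then $r$ has zero initial data, and $(P-b_3)r$ is the sum of $\dv(b\nabla\psi)$ and a term whose $L^2$ norm at time $t+s$ is at most $Cs\|w\|_{H^1}$. By \eqref{E1} and \eqref{E3}, $\|(r,r_t)(t+\e)\|_H\le C\e\|w\|_{H^1}$. For $w\in C_c^\infty(G)$ this norm is $O(\e^2)$ by \eqref{E1}. By density it is $o(\e)$ for every $w\in H_0^1$. Integrating $r_t$ gives $\|r(t+\e)\|=o(\e^2)$.
\end{proof}

We now set up the game. Write $X=(u,u_t,\tilde u,\tilde u_t)\in H^2$ for a pair of solutions of \eqref{path}, one for each equation, with the same $\beta$ and $\rho$. Fix one of the following conditions on a pair that starts at time $t$:
\begin{equation}\label{M}
u(T)=\tilde u(T);\qquad\pa_\nu u=\pa_\nu\tilde u\ \text{ on }(t,T)\times\Gamma_0;\qquad u=0\ \text{ in }O\cap((t,T)\times G).
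\end{equation}
The third one, with a fixed open set $O\subset Q$, is used only for Corollary \ref{cor}. We say that the pair {\it matches} if it satisfies the chosen condition, and we assume that $(z,\tilde z)$ matches a.s. Matching is preserved under the convergence of Lemma \ref{weak}.

\begin{definition}
A subset of $(0,T)\times\cC\times H^2\times\R$ is {\it viable} if, for each of its elements $(t,c,X,\rho)$ and each $\beta\in C([0,T];\R^N)$, there is $c'\in\cC$ such that:

1) $c'=c$ on $(0,t)\times G$;

2) the pair $X(\cdot)$ with $X(t)=X$, coefficients $c'$, path $\beta$ and parameter $\rho$ matches;

3) $(s,c',X(s),\rho)$ belongs to the set for all $s\in[t,T)$.
\end{definition}

Let $\cK$ be the union of all viable sets. It is the largest viable set. Put
$$
\cK(t,c)=\{(X,\rho):(t,c,X,\rho)\in\cK\}.
$$
By maximality, $\cK(t,c)$ is invariant under real scalar multiples and depends only on the restriction of $c$ to $(0,t)\times G$. To {\it run} an element of $\cK$ along $\beta$ means to choose $c'$ and $X(\cdot)$ as in the definition. We have no control over $c'$ after time $t$. However, its smooth components have the same Taylor series at time $t$ as those of $c$.

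\begin{proposition}\label{viable}
1) If $(t_k,c_k,X_k,\rho_k)\in\cK$, $t_k\to t\in(0,T)$, $c_k\to c$, $X_k\rightharpoonup X$ and $\rho_k\to\rho$, then $(t,c,X,\rho)\in\cK$.

2) Almost surely, $((z,z_t,\tilde z,\tilde z_t)(t),1)\in\cK(t,\mathbf c)$ for all $t\in(0,T)$.
\end{proposition}

\begin{proof}
1) It suffices to show that the set of all such limits is viable. Given $\beta$, run the $k$-th element along $\beta$, obtaining $c_k'$ and $X_k(\cdot)$. Along a subsequence $c_k'\to c'$, and $c'=c$ before time $t$. By Lemma \ref{weak}, the pair $X(\cdot)$ with coefficients $c'$ matches, and $X_k(\max\{s,t_k\})\rightharpoonup X(s)$ for $s\ge t$. This proves viability.

2) Let $Z_0=(z_0,z_1,\tilde z_0,\tilde z_1)$, and let $\cS$ be the support of the law of $(B,\mathbf c,Z_0)$ in the Polish space $C([0,T];\R^N)\times\cC\times H^2$. Each $(\beta,c,X_0)\in\cS$ defines a pair $X(\cdot)$ starting at time $0$, with $\rho=1$. This pair matches, because matching is a closed condition of probability one. Since $\cS$ has full measure, it suffices to show that the set of all resulting points $(t,c,X(t),1)$ is viable.

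Fix such a point and a path $\beta'$. Let $\beta''$ be equal to $\beta$ on $[0,t]$ and to $\beta(t)+\beta'-\beta'(t)$ on $[t,T]$. Consider the event that $Z_0$, $B|_{[0,t]}$ and $\mathbf c|_{(0,t)\times G}$ are within $1/k$ of $X_0$, $\beta|_{[0,t]}$ and $c|_{(0,t)\times G}$, respectively. It belongs to $\cF_t$ and has positive probability. The increments of $B$ after $t$ are independent of $\cF_t$, and Wiener measure has full support. So this event contains a point $\omega_k$ with $(B,\mathbf c,Z_0)(\omega_k)\in\cS$ and $\sup|B(\omega_k)-\beta''|<2/k$. Along a subsequence $\mathbf c(\omega_k)\to c'$. Then $(\beta'',c',X_0)\in\cS$ and $c'=c$ before time $t$. The pair defined by this triple agrees with $X(\cdot)$ up to time $t$ and is driven by $\beta'$ afterwards, as required.
\end{proof}

The pairs of pure velocities will play a special role. Put
$$
\cW(t,c)=\{(w,\tilde w)\in H_0^1(G)^2:\ ((0,w,0,\tilde w),0)\in\cK(t,c)\}.
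$$
In the next statement $\si$ and $\tilde\si$ are evaluated at time $t$.

\begin{proposition}\label{ops}
Let $((u,v,\tilde u,\tilde v),\rho)\in\cK(t,c)$ and $\eta\in\R^N$. Then:

1) $((u,v+(\eta\cdot\si)u,\tilde u,\tilde v+(\eta\cdot\tilde\si)\tilde u),\rho)\in\cK(t,c)$;

2) $((\eta\cdot\si)u,(\eta\cdot\tilde\si)\tilde u)\in\cW(t,c)$;

3) $\cW(t,c)$ is invariant under $(w,\tilde w)\mapsto(g(\si)w,g(\tilde\si)\tilde w)$ whenever $g$ is a finite product of functions $e^{\ell}$, $e^{-\ell^2}$ and $\cos\ell$, with real affine functions $\ell$ on $\R^N$.
\end{proposition}

\begin{proof}
1) Run the element along a path which moves linearly from $0$ to $\eta$ during $[t,t+\e]$ and is constant otherwise. The perturbation in \eqref{sys} is bounded independently of $\e$. Thus the value at time $t+\e$ of the solution of \eqref{sys} is bounded in $H$ and tends to $(u,v)$ in $L^2\times H^{-1}$. At that time $m=\eta\cdot\si(t+\e)$. The same holds for the second equation. Now let $\e\to0$ along a sequence for which the coefficients converge, and use Proposition \ref{viable}.

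2) Apply 1) with $k\eta$, divide by $k$, and let $k\to\infty$.

3) Run $((0,w,0,\tilde w),0)$ along $\beta=0$, and apply 1) at time $t+\e$ with $\eta/\e$. Letting $\e\to0$ and using Lemma \ref{expand}, we see that $g(p)=1+\eta\cdot p$ has the stated invariance property. The functions with this property are closed under scalar multiples, products and, if the limit is smooth, locally uniform limits. So they include every affine $\ell$, and also
$$
e^\ell=\lim_k\Big(1+\frac\ell k\Big)^k,\qquad
e^{-\ell^2}=\lim_k\Big(1-\frac{\ell^2}k\Big)^k,\qquad
\cos\ell=\prod_{j\ge0}\Big(1-\frac{4\ell^2}{\pi^2(2j+1)^2}\Big),
$$
because each factor is a product of real affine functions.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We use the first or the second condition in \eqref{M}, according to the case. The operator $P$ is the same for both equations and for all $c\in\cC$. Fix $t<\tau$ and $((u,v,\tilde u,\tilde v),\rho)\in\cK(t,c)$. Write $\si,\tilde\si$ for the noise coefficients at time $t$, and assume that their gradients are nonzero a.e. in $G$. We will prove that
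\begin{equation}\label{goal1}
u=\tilde u\quad\text{and}\quad(\si-\tilde\si)u=0\qquad\text{a.e. in }G.
\end{equation}
By Proposition \ref{viable} and Fubini's theorem, this gives the first two identities in \eqref{concl1}. The initial data then agree by continuity, and the third identity follows by subtracting the two equations. There are four steps.

\medskip
{\bf Step 1.} We first show that the potentials do not affect oscillating velocities. Let $(w_k,\tilde w_k)\in\cW(t_k,c_k)$ tend to zero weakly in $L^2$, and hence strongly in $H^{-1}$. Let $p_k$ solve $Pp_k=0$, $p_k|_\Sigma=0$, with data $(0,w_k-\tilde w_k)$ at time $t_k$. Then
\begin{equation}\label{small}
\|p_k(T)\|_{H_0^1}\to0\ \text{ in case 1)},\qquad\|\pa_\nu p_k\|_{L^2((t_k,T)\times\Gamma_0)}\to0\ \text{ in case 2)}.
\end{equation}
Indeed, run the $k$-th element along $\beta=0$. We obtain a matching pair $(u_k,\tilde u_k)$, which tends to zero in $L^2$ uniformly in time by \eqref{E2}. The function $u_k-\tilde u_k-p_k$ has zero initial data, and $P$ maps it to $b_{3,k}u_k-\tilde b_{3,k}\tilde u_k\to0$. So \eqref{E1} gives \eqref{small}.

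For each $a\in L^2(G)$ we have $e^{i\la\si}a\rightharpoonup0$ as $\la\to\infty$. This follows by integration by parts, since $C_c^\infty(G\cap\{\nabla\si\ne0\})$ is dense in $L^1(G)$. The same holds for $\tilde\si$. Put
$$
w_\la=e^{i\la\si}\si u,\qquad\tilde w_\la=e^{i\la\tilde\si}\tilde\si\tilde u .
$$
By Proposition \ref{ops} and its proof, the real and imaginary parts of $(w_\la,\tilde w_\la)$ and of $(\si w_\la,\tilde\si\tilde w_\la)$ belong to $\cW(t,c)$. We always apply \eqref{small} to the real and imaginary parts separately. The results can be added, because $P$ is a fixed linear operator.

\medskip
{\bf Step 2.} Consider case 2). The solution $p_\la$ with data $(0,w_\la-\tilde w_\la)$ at time $t$ tends to zero in $L^2$ by \eqref{E2}. By \eqref{small} and Condition \ref{c2}, its energy at time $\tau$, and hence at time $t$, tends to zero. Thus
\begin{equation}\label{osc}
\|e^{i\la\si}a-e^{i\la\tilde\si}\tilde a\|\to0\qquad(\la\to\infty),
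\end{equation}
with $a=\si u$ and $\tilde a=\tilde\si\tilde u$.

\medskip
{\bf Step 3.} We prove a relation of the form \eqref{osc} in case 1). Here the terminal velocity is not measured, and we compensate for it by a delay of the order of one period.

Let $\Lambda$ be the square root of $-\dv(b\nabla\,\cdot\,)$ with Dirichlet conditions, and put $\gamma=(b\nabla\si\cdot\nabla\si)^{1/2}$. The self-adjoint operators $e^{-i\la\si}\la^{-2}\Lambda^2e^{i\la\si}$ converge on $C_c^\infty(G)$ to multiplication by the bounded function $\gamma^2$. So they converge in the strong resolvent sense. By \cite[Theorem VIII.20]{RS}, for bounded continuous $F$ and $a\in L^2(G)$,
\begin{equation}\label{symb}
F(\Lambda/\la)(e^{i\la\si}a)=e^{i\la\si}F(\gamma)a+o(1)\quad\text{in }L^2 .
\end{equation}
The same holds with tildes.

Let $E(s)$ be the group on $H$ associated with $u_{tt}+\Lambda^2u=0$. Extend $b_1,b_2$ smoothly in time, let $\cU(s,t)$ be the propagator of $P$ on $H$, and put $\cU=\cU(T,t)$. Since $b$ does not depend on time, Duhamel's formula gives $\cU(s+\e,s)=E(\e)+O(\e)$ and $\cU(T+\e,t+\e)=\cU+O(\e)$ in operator norm. Consequently
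\begin{equation}\label{comm}
E(\e)\,\cU=\cU E(\e)+O(\e),\qquad\cU(T,t+\e)=E(-\e)\,\cU+O(\e).
\end{equation}
Fix $\theta>0$ with $\theta\gamma<\pi$ and $\theta\tilde\gamma<\pi$ on $\overline G$, and put
$$
\e=\theta/\la,\qquad F_1(r)=\frac{\sin\theta r}r,\qquad F_3(r)=\frac{\sin^3\theta r}r .
$$
Functions of $\Lambda$ act on $H$ componentwise, and
$$
F_1(\Lambda/\la)=\frac\la2\int_{-\e}^{\e}E(s)\,ds,\qquad\sin^2(\e\Lambda)=\frac{2-E(2\e)-E(-2\e)}4 .
$$
By \eqref{comm}, $F_1(\Lambda/\la)$ and $F_3(\Lambda/\la)$ commute with $\cU$ up to $O(\e)$.

Let $h_\la=\si w_\la-\tilde\si\tilde w_\la$. By \eqref{small}, for some $k_\la\in L^2(G)$,
\begin{equation}\label{first}
\cU(0,h_\la)=(0,k_\la)+o(1)\quad\text{in }H .
\end{equation}
Next, run $(w_\la,\tilde w_\la)$ along $\beta=0$, and apply Proposition \ref{ops}, 2) at time $t+\e$ with $\eta=\la$. By Duhamel's formula, the displacement at that time is $\Lambda^{-1}\sin(\e\Lambda)w_\la+O(\e^2)$ in $L^2$. So the first velocity of the new pair is
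$$
\si F_1(\Lambda/\la)w_\la+o(1)=F_1(\Lambda/\la)(\si w_\la)+o(1),
$$
by \eqref{symb}, and similarly for the second. Both are weakly null, again by \eqref{symb}. By \eqref{small}, the first component of $\cU(T,t+\e)(0,F_1(\Lambda/\la)h_\la)$ tends to zero in $H_0^1$. By \eqref{comm} and \eqref{first}, the same is true of $E(-\e)(0,F_1(\Lambda/\la)k_\la)$. This means that $\sin(\e\Lambda)F_1(\Lambda/\la)k_\la\to0$ in $L^2$, and therefore $F_3(\Lambda/\la)k_\la\to0$.

Apply $F_3(\Lambda/\la)$ to \eqref{first}, commute it with $\cU$, and invert $\cU$. We get $F_3(\Lambda/\la)h_\la\to0$. In view of \eqref{symb}, this is \eqref{osc} with
$$
a=F_3(\gamma)\si^2u,\qquad\tilde a=F_3(\tilde\gamma)\tilde\si^2\tilde u .
$$

\medskip
{\bf Step 4.} Average the square of the norm in \eqref{osc} over $0<\la<L$ and let $L\to\infty$. Dominated convergence gives
$$
\int_{\{\si\ne\tilde\si\}}(a^2+\tilde a^2)\,dx+\int_{\{\si=\tilde\si\}}(a-\tilde a)^2\,dx=0 .
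$$
The gradient of a smooth function vanishes a.e. on its zero set. Hence $\si\tilde\si\neq0$ a.e., and $\gamma=\tilde\gamma$ a.e. on $\{\si=\tilde\si\}$. Also $F_3(\gamma)F_3(\tilde\gamma)>0$ a.e. In both cases we conclude that $u=\tilde u=0$ a.e. on $\{\si\ne\tilde\si\}$ and that $u=\tilde u$ a.e. on $\{\si=\tilde\si\}$. This is \eqref{goal1}. \qed

\section{Proof of Theorem \ref{th2}}

Now $\si=\tilde\si$, $f=\tilde f=0$ and Condition \ref{c3} hold for all $c\in\cC$. The parameter $\rho$ plays no role and is omitted. Functions on $G$ are extended by zero. We begin with a local estimate, in which the coefficients after the initial time are allowed to depend on the frequency.

\begin{lemma}\label{beam}
Let $p=(t_0,x_0)\in(0,T)\times(G\cup\Gamma_0)$ lie on the boundary of an open ball $\mathcal B\subset\R^{1+n}$ with centre $p+(\zeta_0,\zeta)$, where
\begin{equation}\label{normal}
\zeta_0+\sqrt{s_0}\,|\zeta|>0,
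\end{equation}
and let $\cN$ be a neighbourhood of $p$. There are a neighbourhood $I\times U$ of $p$, a compact set $K\subset\mathcal B$ whose times are later than $I$, and a constant $C$, such that for each $t\in I$ and $c\in\cC$ one can choose $\varphi=\eta\cdot\hat\si(t,\cdot)$, with $C^{-1}\le|\nabla\varphi|\le C$ on $\overline G$, for which the following holds.

Let $a\in L^2(G)$, and let $c_\la\in\cC$ agree with $c$ before time $t$. Denote by $P_\la$ and $b_\la$ the corresponding operator and matrix, and by $\cN_+$ the part of $\cN$ after time $t$. Suppose that $(y_\la,\pa_ty_\la)\in C([t,T];H)$ has the initial value $(0,a\cos\la\varphi)$, and that $y_\la$ and $P_\la y_\la$ tend to zero in $L^2(\cN_+\cap Q)$. Then
\begin{equation}\label{beamest}
\|a\|_{L^2(U)}\le C\liminf_{\la\to\infty}\big(\la\|y_\la\|_{L^2(K)}+\|\nu\cdot b_\la\nabla y_\la\|_{L^2(\cN_+\cap\Sigma_0)}\big).
\end{equation}
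\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $e\cdot\zeta\ge0$ and $\zeta_0+\sqrt{s_0}\,e\cdot\zeta>0$. If $x_0\in\Gamma_0$, we can also make it transversal to $\Gamma$ at $x_0$. By Condition \ref{c3}, the Jacobian matrix of $\hat\si$ has a uniformly bounded inverse. Determine $\eta\in\R^n$ by $b(t,x_0)\nabla\varphi(x_0)=e$. The bounds on $|\nabla\varphi|$ follow.

Extend $\varphi$ and the smooth coefficients across $\Gamma$ by a fixed continuous linear extension operator in $x$. Solve the eikonal equation
$$
\Phi_t+(b_\la\nabla\Phi\cdot\nabla\Phi)^{1/2}=0,\qquad\Phi(t,\cdot)=\varphi .
$$
For $t$ near $t_0$, the solution exists and has uniformly bounded derivatives in a neighbourhood of $p$ that does not depend on $t$, $c$ or $\la$. Its rays have velocity $b_\la\nabla\Phi/(b_\la\nabla\Phi\cdot\nabla\Phi)^{1/2}$. At $(t,x_0)$ this equals $\varsigma e$, where $\varsigma=(b(t,x_0)^{-1}e\cdot e)^{-1/2}\in[\sqrt{s_0},C]$.

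For small $r>0$ let $I=(t_0-r^2,t_0+r^2)$ and $U=\{|x-x_0|<r^2\}$. A ray which starts in $\{t\}\times U$ is at the point $p+s(1,\varsigma e)+O(r^2)$ after a time $s\le2r$. Note that
$$
(1,\varsigma e)\cdot(\zeta_0,\zeta)\ge\zeta_0+\sqrt{s_0}\,e\cdot\zeta>0 .
$$
We can therefore fix $r$ so small that the parts $r\le s\le2r$ of all these rays lie in one compact set $K\subset\mathcal B$. We also arrange that the rays stay in $\cN$ for $s\le 2r$, and that each meets $\Sigma$ at most once, in $\Sigma_0$ and uniformly transversally.

Given $\chi\in C_c^\infty(U)$, solve the transport equation, with the coefficients of $c_\la$,
$$
2\Phi_t\alpha_t-2b\nabla\Phi\cdot\nabla\alpha+\big(\Phi_{tt}-\dv(b\nabla\Phi)+b_1\Phi_t+b_2\cdot\nabla\Phi\big)\alpha=0,\qquad\alpha(t,\cdot)=\chi .
$$
This is an ordinary differential equation along the rays, and it gives $P_\la^*(e^{i\la\Phi}\alpha)=e^{i\la\Phi}P_\la^*\alpha$. Put $Y=\vartheta e^{i\la\Phi}\alpha$, where $\vartheta$ is a cutoff in time, equal to $1$ on $[t,t+r]$ and to $0$ after $t+2r$. Then $P_\la^*Y=\la Y_1+Y_2$, where $Y_1$ is supported in $K$, $Y_2$ is bounded in $L^2$ as $\la\to\infty$, and
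$$
\|Y_1\|_{L^2(K)}+\|Y\|_{L^2((t,T)\times\Gamma)}\le C\|\chi\|_{L^2(U)} .
$$
The boundary bound uses transversality. Green's formula gives
$$
\int_Ga\cos(\la\varphi)e^{i\la\varphi}\chi\,dx
=\int_t^T\!\!\int_G(y_\la P_\la^*Y-YP_\la y_\la)\,dx\,ds-\int_t^T\!\!\int_\Gamma(\nu\cdot b_\la\nabla y_\la)Y\,d\Gamma\,ds .
$$
The left side tends to $\frac12\int_Ga\chi\,dx$, since $\nabla\varphi\neq0$. On the right, the terms containing $Y_2$ and $P_\la y_\la$ tend to zero. Taking the supremum over $\|\chi\|_{L^2(U)}\le1$ proves \eqref{beamest}.
\end{proof}

The next lemma is a simple case of Bony's theorem \cite{Bo}.

\begin{lemma}\label{bony}
Let $\cZ$ be relatively closed in an open set $\mathcal O\subset\R^{1+n}$. Suppose that there is no open ball in $\mathcal O\setminus\cZ$ with a boundary point $p\in\cZ$ at which \eqref{normal} holds. Then every polygonal path in $\mathcal O$ which starts in $\cZ$ and moves forward in time with speed at most $\sqrt{s_0}$ stays in $\cZ$.
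\end{lemma}

\begin{proof}
Since $\cZ$ is relatively closed, it suffices to consider $p(s)=p(0)+s(1,e)$ for small $s\geq 0$, with $p(0)\in\cZ$ and $|e|\le\sqrt{s_0}$. Let $\varrho(s)=\operatorname{dist}(p(s),\cZ)^2$. If $\varrho(s)>0$, let $p\in\cZ$ be a nearest point and write $p(s)=p+(\zeta_0,\zeta)$. The upper right derivative of $\varrho$ at $s$ is at most $2(\zeta_0+e\cdot\zeta)$, which is nonpositive by hypothesis. Hence $\varrho$ remains zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We use the second condition in \eqref{M}. Let $\cR_t$ be the section of $\cR$ at time $t$, and consider the open set
$$
\cR^*=\{(t,x)\in(0,T)\times G^*:\ \delta(x)<\sqrt{s_0}\,(T-t)\}.
$$
There are six steps.

\medskip
{\bf Step 1.} We show that every point of $\cR^*$ has a neighbourhood $I\times U$ and a constant $C$ such that
\begin{equation}\label{good}
\|w\|_{L^2(U)}\le C\|\tilde w\|\qquad\text{for all }t\in I,\ c\in\cC,\ (w,\tilde w)\in\cW(t,c).
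\end{equation}
Let $\cZ$ be the set of points of $\cR^*$ for which this fails. It is relatively closed and contains no point with $x\notin\overline G$. Suppose that a ball $\mathcal B\subset\cR^*\setminus\cZ$ touches $\cZ$ at a point $p$ where \eqref{normal} holds. Take $I,U,K$ from Lemma \ref{beam}, with $\cN=\cR^*$.

Given $t\in I$ and $(w,\tilde w)\in\cW(t,c)$, choose $\varphi$ as in that lemma. By Proposition \ref{ops}, $(w\cos\la\varphi,\tilde w\cos\la\varphi)\in\cW(t,c)$. Run this element along $\beta=0$, obtaining $c_\la$ and $(u_\la,\tilde u_\la)$. By \eqref{E2}, $u_\la$ and $P_\la u_\la=b_{3,\la}u_\la$ tend to zero in $L^2$. At each later time $s<T$, and for each $k$, we have $(\si_ku_\la,\si_k\tilde u_\la)(s)\in\cW(s,c_\la)$. Cover $K$ by finitely many sets on which \eqref{good} holds, and use $|\si|\ge\mu$ and \eqref{E2}. This gives
$$
\|u_\la\|_{L^2(K)}\le C\sup_s\|\tilde u_\la(s)\|\le C\|\tilde w\cos\la\varphi\|_{H^{-1}} .
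$$
With $\xi=\nabla\varphi/|\nabla\varphi|^2$ we have
$$
\la\tilde w\cos\la\varphi=\dv(\xi\tilde w\sin\la\varphi)-\dv(\xi\tilde w)\sin\la\varphi .
$$
The last term is weakly null in $L^2$, so it tends to zero in $H^{-1}$. Hence $\limsup\la\|u_\la\|_{L^2(K)}\le C\|\tilde w\|$. Since the pair matches, \eqref{E1} also gives $\|\pa_\nu u_\la\|_{L^2((t,T)\times\Gamma_0)}\le C\|\tilde w\|$. Thus \eqref{beamest} yields \eqref{good} near $p$, which contradicts $p\in\cZ$.

So Lemma \ref{bony} applies to $\cZ$. By the definition of $\delta$, from any point of $\cR^*$ a polygonal path of speed $\sqrt{s_0}$ leads within $\cR^*$ to a point with $x\notin\overline G$. Therefore $\cZ$ is empty.

\medskip
{\bf Step 2.} We make \eqref{good} pointwise. By Proposition \ref{ops}, both $w$ and $\tilde w$ may be multiplied by $\exp(-\la|\hat\si(t,\cdot)-\hat\si(t,x)|^2)$. Square the resulting inequality, multiply by $\la^{n/2}$, and use $\hat\si(t,\cdot)$ as coordinates on $G$. Letting $\la\to\infty$ at Lebesgue points gives $|w(x)|\le C|\tilde w(x)|$ for a.e. $x\in U\cap G$. The two equations play symmetric roles. Using Proposition \ref{ops}, 2) and $|\si|\ge\mu$, we obtain
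\begin{equation}\label{ratio}
C^{-1}|\tilde u(x)|\le|u(x)|\le C|\tilde u(x)|\qquad\text{for a.e. }x\in\cR_t,
\end{equation}
for all $(u,v,\tilde u,\tilde v)\in\cK(t,c)$. The constant is independent of this element and of $c$, and it is locally uniform in $(t,x)\in\cR$. In particular $u$ and $\tilde u$ have the same zeros in $\cR_t$, up to a null set.

\medskip
{\bf Step 3.} We prove that every $(u,v,\tilde u,\tilde v)\in\cK(t,c)$ satisfies
\begin{equation}\label{W}
W:=u(\tilde v+\tilde A_0\tilde u)-\tilde u(v+A_0u)=0\qquad\text{a.e. in }\cR_t .
\end{equation}
The idea is to create a zero of the second wave, which by \eqref{ratio} must be a zero of the first.

It suffices to work on a ball $U\Subset\cR_t$ on which some component $\phi=\si_k(t,\cdot)$ satisfies $|\phi|\ge\mu'>0$. Let $\e>0$ be small, and let $r$ range over the finite set
$$
J_\e=\{r\in\e^{3/2}\mathbb Z:\ |r|\le2/\mu'\}.
$$
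By Proposition \ref{ops}, $(u,v-r\phi u/\e,\tilde u,\tilde v-r\phi\tilde u/\e)\in\cK(t,c)$. Run it along $\beta=0$, with coefficients $c_{r,\e}$, and let $u_{r,\e},\tilde u_{r,\e}$ be the displacements at time $t+\e$. They satisfy \eqref{ratio} on $U$ with a fixed constant.

If the coefficients were $c$ instead of $c_{r,\e}$, the first displacement would be $p_\e-rq_\e$, where $p_\e$ comes from the data $(u,v)$ and $q_\e=\e^{-1}S(\e)(\phi u)$. Since solutions are $C^1$ in time with values in $L^2$, and by Lemma \ref{expand},
\begin{equation}\label{pq}
p_\e=u+\e v+o(\e),\qquad q_\e=(1-\e A_0)\phi u+o(\e)\qquad\text{in }L^2 .
\end{equation}
We estimate the effect of the change of coefficients. On $[t,t+\e]$ the solution has energy norm $O(\e^{-1})$, and hence its displacement is $O(1)$ in $L^2$. The change of $b_3$ thus produces a source which is $O(1)$ in $L^2$. By \eqref{E1} and an integration in time, it changes the displacement by $O(\e^2)$. The smooth components of $c_{r,\e}-c$ are $O(\e^j)$ on this interval for every $j$, so by \eqref{E2} their effect is also $O(\e^2)$. Since $J_\e$ has $O(\e^{-3/2})$ elements,
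\begin{equation}\label{max}
\Big\|\max_{r\in J_\e}|u_{r,\e}-p_\e+rq_\e|\Big\|\le C\e^{-3/4}\e^2=o(\e).
\end{equation}
The same estimates hold with tildes.

Choose a sequence $\e\to0$ along which all the remainders in \eqref{pq} and \eqref{max} are $o(\e)$ at almost every point. Fix such a point $x\in U$, with $u(x)\tilde u(x)\ne0$, at which \eqref{ratio} holds for the countably many states involved. There $\tilde p_\e/\tilde q_\e\to1/\phi$, so we can choose $r\in J_\e$ within $\e^{3/2}$ of $\tilde p_\e/\tilde q_\e$. Then $\tilde u_{r,\e}(x)=o(\e)$, and so $u_{r,\e}(x)=o(\e)$ by \eqref{ratio}. It follows that $p_\e/q_\e=\tilde p_\e/\tilde q_\e+o(\e)$ at $x$. But by \eqref{pq},
$$
\phi\,\frac{p_\e}{q_\e}=1+\e\Big(\frac vu+A_0\Big)+o(\e),
$$
and likewise with tildes. This proves \eqref{W} where $u\tilde u\ne0$. Elsewhere $u=\tilde u=0$ a.e., and \eqref{W} is trivial.

\medskip
{\bf Step 4.} We prove that every $(u,v,\tilde u,\tilde v)\in\cK(t,c)$ satisfies
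\begin{equation}\label{space}
(b-\tilde b)u=0,\qquad\tilde u\,Du=u\,\tilde D\tilde u\qquad\text{a.e. in }\cR_t .
\end{equation}
For $u,\tilde u\in H_0^1(G)$ let $M_t(u,\tilde u)$ be the distribution $u\,\tilde D\cdot\tilde b\tilde D\tilde u-\tilde u\,D\cdot bDu$, with the coefficients at time $t$. Explicitly,
\begin{equation}\label{form}
\langle M_t(u,\tilde u),\chi\rangle=\int_G\Big[\chi(b-\tilde b)Du\cdot\tilde D\tilde u+(\tilde u\,bDu-u\,\tilde b\tilde D\tilde u)\cdot\big(\nabla\chi-(A+\tilde A)\chi\big)\Big]dx .
\end{equation}
For any pair of solutions of \eqref{path}, the function $W=u\tilde D_0\tilde u-\tilde uD_0u$ satisfies, in the sense of distributions,
\begin{equation}\label{Wt}
(\pa_t+A_0+\tilde A_0)W=M(u,\tilde u)+(\tilde V-V)u\tilde u .
\end{equation}
Indeed, for smooth $\beta$ the left side is $u\tilde D_0^2\tilde u-\tilde uD_0^2u$, and the terms with $\dot\beta$ cancel because $\si=\tilde\si$. The identity extends to continuous $\beta$ by approximation.

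Let $(w,\tilde w)\in\cW(t,c)$ and $\chi\in C_c^\infty(\cR_t)$. Run this element along $\beta=0$, and call the resulting pair $(y,\tilde y)$. By \eqref{W} and \eqref{Wt},
$$
|\langle M_s(y(s),\tilde y(s)),\chi\rangle|\le C\int_G|y(s)\tilde y(s)\chi|\,dx
$$
for almost all $s>t$ close to $t$, and then for all of them by continuity. Here $C$ is just a bound for $|V-\tilde V|$ on $\cC$. Divide by $(s-t)^2$ and let $s\downarrow t$. By Lemma \ref{expand},
\begin{equation}\label{bounded}
|\langle M_t(w,\tilde w),\chi\rangle|\le C\int_G|w\tilde w\chi|\,dx .
\end{equation}

Let $\varphi=\eta\cdot\hat\si(t,\cdot)$ and $\la\in\R$. By Proposition \ref{ops} we may replace $(w,\tilde w,\chi)$ in \eqref{bounded} by $(e^{\la\varphi}w,e^{\la\varphi}\tilde w,e^{-2\la\varphi}\chi)$. The right side does not change. By \eqref{form}, the pairing on the left becomes a polynomial in $\la$ of degree at most two, which must therefore be constant. Its coefficient of $\la^2$ is
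$$
-\int_G\chi\,w\tilde w\,(b-\tilde b)\nabla\varphi\cdot\nabla\varphi\,dx .
$$
As $\eta$ and $\chi$ are arbitrary, $(b-\tilde b)w\tilde w=0$ a.e. in $\cR_t$. By Step 2, $w$ and $\tilde w$ have the same zeros there, and $Dw=\tilde D\tilde w=0$ a.e. on the zero set. So we may replace $\tilde b$ by $b$ in \eqref{form}. The coefficient of $\la$ is then
$$
-2\int_G\chi\,b(\tilde wDw-w\tilde D\tilde w)\cdot\nabla\varphi\,dx,
$$
whence $\tilde wDw=w\tilde D\tilde w$. Taking $(w,\tilde w)=(\si_ku,\si_k\tilde u)$ for $k=1,\dots,N$ gives \eqref{space}.

\medskip
{\bf Step 5.} By Proposition \ref{viable}, a.s. the pair $(z,\tilde z)$ satisfies \eqref{ratio}, \eqref{W} and \eqref{space} at all times in $(0,T)$. This gives the assertions on the zeros and on $b$. By \eqref{form} and \eqref{space}, $M(z,\tilde z)=0$ in $\cR$. Then \eqref{Wt} gives $(V-\tilde V)z\tilde z=0$ in $\cR$.

Put $\varpi=\bA-\tilde\bA$. For fixed $\omega$ we have $z,\tilde z\in H^1(Q)$. With $d$ the exterior derivative, \eqref{W} and \eqref{space} say that
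$$
z\,d\tilde z-\tilde z\,dz=z\tilde z\,\varpi\qquad\text{in }\cR .
$$
Applying $d$ gives the identity $2\,dz\wedge d\tilde z=z\tilde z\,d\varpi+d(z\tilde z)\wedge\varpi$ between integrable forms. On $\{z\ne0\}$ we have $d\tilde z=(\tilde z/z)\,dz+\tilde z\varpi$. So there both $2\,dz\wedge d\tilde z$ and $d(z\tilde z)\wedge\varpi$ equal $2\tilde z\,dz\wedge\varpi$. Hence $z\tilde z\,d\varpi=0$ a.e. in $\cR$, and \eqref{concl2} is proved.

\medskip
{\bf Step 6.} Finally, assume $b_1=\tilde b_1$ and $b_2=\tilde b_2$. This then holds on all of $\cC$. Consider a pair $(u,\tilde u)$ obtained by running an element of $\cK$ along $\beta=0$. By \eqref{ratio} and \eqref{space}, $\tilde u$ vanishes in the open subset of $\cR$ where $b\ne\tilde b$. Therefore, after the initial time,
$$
P(u-\tilde u)=b_3u-\tilde b_3\tilde u\ \text{ in }\cR,\qquad\nu\cdot b\nabla(u-\tilde u)=\big((b-\tilde b)\nu\cdot\nu\big)\pa_\nu\tilde u=0\ \text{ on }\cR^*\cap\Sigma_0 .
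$$
Let $\cZ$ now be the set of points of $\cR^*$ that have no neighbourhood $I\times U$ such that $w=\tilde w$ on $U$ for all $t\in I$, $c\in\cC$ and $(w,\tilde w)\in\cW(t,c)$. Repeat Step 1, applying Lemma \ref{beam} to $y_\la=u_\la-\tilde u_\la$ and $a=w-\tilde w$. We have $y_\la=0$ on $K$ by Proposition \ref{ops}, 2), so the right side of \eqref{beamest} vanishes. As before, $\cZ$ is empty. Thus $z=\tilde z$ in $\cR$, and the assertion on the initial data follows by continuity. The assertion on $b_3$ follows from \eqref{AV} and \eqref{concl2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that \eqref{concl2} fails at a point $(t,x)$ as in the statement. By continuity it fails throughout an open neighbourhood $O\subset\cR$. By Theorem \ref{th2}, $z=0$ in $O$ a.s. Construct $\cK$ with the third condition in \eqref{M}. Let $\cZ$ be the set of points of $Q$ that have no neighbourhood $I\times U$ such that $w=0$ on $U$ for all $s\in I$, $c\in\cC$ and $(w,\tilde w)\in\cW(s,c)$. Such a $w$ is the initial velocity of a solution which vanishes in $O$ after time $s$, so $\cZ\cap O=\emptyset$.

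Apply Lemma \ref{beam} as in Step 1, with $\cN=Q$ and $y_\la=u_\la$. The right side of \eqref{beamest} vanishes, so Lemma \ref{bony} applies to $\cZ$ in $Q$. Choose $x_1\in G\cap\operatorname{supp}(z_0,z_1)$ at distance less than $\sqrt{s_0}\,t$ from $x$ within $G$. Every point of $Q$ close to $(0,x_1)$ can be joined to $(t,x)$ by a polygonal path in $Q$ of speed at most $\sqrt{s_0}$, and hence lies outside $\cZ$. By Propositions \ref{viable} and \ref{ops}, $z$ vanishes near $(0,x_1)$. So $z_0=z_1=0$ near $x_1$, a contradiction.
\end{proof}

\end{document}
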